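\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bs}{\mathscr{B}}

\title[One bijection for the Kanade--Russell generating functions]{One bijection for the Kanade--Russell\\ generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern and Li proved twelve multi-sum formulas for the generating functions of the partitions in the Kanade--Russell conjectures $I_1$--$I_6$ and their relatives. We obtain all twelve from one bijection: given a multiset of small blocks, write down the least block, raise the others, and repeat. The proof rests on two short lemmas and uses no $q$-difference equations or computer algebra.
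\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In this paper a \textit{partition} $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ is a weakly \emph{increasing} finite sequence of positive integers, possibly the empty sequence $\emptyset$. Its \textit{length} is $\sharp(\lambda)=\ell$ and its \textit{size} $|\lambda|$ is the sum of its parts. We put $\lambda_j=\infty$ for $j>\ell$, and inside a partition $a^i$ stands for $i$ parts equal to $a$. The generating function of a set of partitions is the formal power series $\sum x^{\sharp(\lambda)}q^{|\lambda|}$, and $(q;q)_n=(1-q)\cdots(1-q^n)$.

The partitions with gaps at least $2$ in the first Rogers--Ramanujan identity have generating function
\[
\sum_{n\ge0}\frac{q^{n^2}x^n}{(q;q)_n}.
\]
The classical explanation is to add the staircase $0,2,4,\ldots$ to an arbitrary partition. Equivalently, one takes a multiset of positive integers, writes down its least member, raises all the others by $2$, and repeats. We shall see that this procedure also works for the Kanade--Russell partitions, once integers are replaced by suitably ordered blocks of at most three parts.

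\subsection{Kanade--Russell conjectures}

The conjectures $I_1$--$I_6$ of Kanade and Russell \cite{KR2015} involve four sets of difference conditions. Following Chern and Li \cite{CL}, we call them types I, II, III and IV. They correspond, in this order, to
\[
(k,r)=(2,0),\quad(2,2),\quad(3,1),\quad(3,2)
\]
in the next definition. One of these four pairs is fixed throughout.

\begin{definition}
A partition is \textit{tight} if it has exactly $k$ parts and these differ from each other by at most $1$. A partition $\lambda$ is \textit{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $\lambda_{j+k}\ge\lambda_j+3$ for every part $\lambda_j$;
\item any $k$ consecutive parts forming a tight partition have sum $\equiv r\pmod 3$.
\end{enumerate}
\end{definition}

The main result of Chern and Li \cite[Theorems 5.1--5.4]{CL} expresses the generating function of each type, under each of three initial conditions, as a double or triple sum. For type I with no restriction on small parts, for instance, the answer is
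\begin{equation}\label{eq:I1}
\sum_{n_1,n_2\ge0}\frac{q^{n_1^2+3n_2^2+3n_1n_2}x^{n_1+2n_2}}{(q;q)_{n_1}(q^3;q^3)_{n_2}}.
\end{equation}
Such formulas turn the conjectures into $q$-series identities. In that form, $I_5$ and $I_6$ were proved by Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM}. Proofs of $I_1$--$I_4$ appear in a recent preprint of Xia \cite{Xia}, and independent proofs of $I_1$--$I_3$ in one of Mizuno \cite{Miz}.

Several routes to the generating functions are known. Kanade and Russell \cite{KR2019} found the triple sums for $I_5$ and $I_6$ by removing a staircase and describing the jagged partitions that remain. Kur\c{s}ung\"oz \cite{Kur} found the double sums for $I_1$--$I_4$ by moving clusters of parts away from a base partition, with adjustments whenever two clusters collide. His proof of \eqref{eq:I1} lists seven forward and seven backward moves; a brief account of the method is given by Uncu and Zudilin \cite[Appendix A]{UZ}. Chern and Li used Andrews' linked partition ideals \cite[Chapter 8]{And} to set up systems of $7$ or $15$ $q$-difference equations, and then compared recurrences by computer. Later Chern \cite{Che} showed how to dispense with the computer. He keeps the linking sets and the $q$-difference system, proves that its solution is unique, and checks that the sums satisfy it by applying a recurrence along binary trees.

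The proof below treats the twelve formulas together. It has no system of equations to derive or verify, and no collisions to resolve. The bijection does not depend on the initial condition, which only selects the blocks that may be used. It also explains the quadratic form in the exponent of $q$: each pair of blocks contributes one entry of a symmetric matrix.

Two ideas come from the work just described. Counting clusters of $j$ parts by the index $n_j$ is taken from Kur\c{s}ung\"oz, whose method is related to Warnaar's particle motion \cite{War}; for $k=2$ our blocks have the shapes of his $1$- and $2$-clusters. The step that removes one block and raises the others is a combinatorial counterpart of the recurrence used by Chern. What we add is an order on the blocks under which this step produces exactly the admissible partitions.

\subsection{Outline of the paper}

Section \ref{sec:blocks} introduces the blocks and determines what may follow a given block in an admissible partition. Section \ref{sec:bij} contains the bijection. The twelve formulas are stated and read off in Section \ref{sec:gf}, and a few remarks are collected in Section \ref{sec:closing}. No result from the papers cited above is used in the proofs.

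\section{Blocks}\label{sec:blocks}

\begin{definition}
A \textit{full block} is a tight partition of size $\equiv r\pmod 3$. A \textit{block} is either a full block or a partition $(a^i)$ with $1\le i<k$.
\end{definition}

There is exactly one tight partition of each size $\ge k$. So a block is determined by its length and its size, and the sizes of the blocks of length $j$ form an infinite arithmetic progression with difference $d_j$, where
\[
(d_1,d_2)=(1,3)\ \text{ if $k=2$},\qquad (d_1,d_2,d_3)=(1,2,3)\ \text{ if $k=3$}.
\]

Let $\prec$ be the lexicographic order on partitions, with missing parts read as $\infty$. In particular, $\emptyset$ is the greatest partition. The blocks and the tight partitions are ordered as follows, for $k=2$ and $k=3$ respectively:
\begin{equation}\label{eq:order}
\begin{gathered}
\cdots\prec(a-1)\prec(a,a)\prec(a,a+1)\prec(a)\prec\cdots,\\
\cdots\prec(a-1)\prec(a,a,a)\prec(a,a,a+1)\prec(a,a)\prec(a,a+1,a+1)\prec(a)\prec\cdots.
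\end{gathered}
\end{equation}
Note that blocks of the same length are ordered by size.

\begin{definition}
The \textit{head} $h(\lambda)$ of a nonempty partition $\lambda$ consists of its first $k$ parts if these exist and form a tight partition, and of all parts equal to $\lambda_1$ otherwise. We put $h(\emptyset)=\emptyset$.
\end{definition}

The head of a nonempty admissible partition is a block by (ii), and it contains every copy of the smallest part by (i). Hence, if $\mu$ is admissible and $T$ is tight, then
\begin{equation}\label{eq:tight}
h(\mu)\succeq T\quad\Longleftrightarrow\quad \mu_j\ge T_j\ \text{ for $1\le j\le k$}.
\end{equation}
Indeed, write $T=(a^i,(a+1)^{k-i})$ with $1\le i\le k$. In view of \eqref{eq:order}, each side says that $\mu$ has no part below $a$ and at most $i$ parts equal to $a$.

To each block $B$ we attach a partition $B^+$, which need not be a block:
\[
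B^+=\begin{cases}
(b_1+3,\ldots,b_k+3)&\text{if $B=(b_1,\ldots,b_k)$ is full},\\
(a+2,(a+3)^{k-1})&\text{if $B=(a^{k-1})$},\\
(a+1)&\text{if $k=3$ and $B=(a)$}.
\end{cases}
\]

\begin{lemma}\label{le:follow}
The admissible partitions whose head is the block $B$ are exactly the concatenations $B\mu$ in which $\mu$ is admissible and $h(\mu)\succeq B^+$.
\end{lemma}

\begin{proof}
Deleting the head preserves admissibility. So let $\mu$ be admissible, and let us ask when $B\mu$ is an admissible partition with head $B$. Conditions (i) and (ii) need to be checked only where they involve both $B$ and $\mu$.

\textit{Case 1: $B=(b_1,\ldots,b_k)$ is full.} Condition (i) says that $\mu_j\ge b_j+3$ for $1\le j\le k$, which is $h(\mu)\succeq B^+$ by \eqref{eq:tight}. It forces $\mu_1\ge b_k+2$, so $B\mu$ is then a partition with head $B$ and (ii) adds nothing.

\textit{Case 2: $B=(a^{k-1})$.} Here $B\mu$ is a partition with head $B$ if and only if $\mu_1\ge a+2$. Then (ii) adds nothing, and (i) amounts to $\mu_2\ge a+3$. By \eqref{eq:tight}, these two inequalities say that $h(\mu)\succeq B^+$.

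\textit{Case 3: $k=3$ and $B=(a)$.} Here $B\mu$ is a partition with head $B$ if and only if $\mu_1\ge a+1$ and $\mu_2\ge a+2$. Then (ii) adds nothing, and (i) says that $\mu_3\ge a+3$. If $\mu_1=a+1$, these three inequalities say that $h(\mu)=(a+1)$. If $\mu_1\ge a+2$, they always hold, because $r\ne0$ prevents $\mu$ from having three equal parts. By \eqref{eq:order}, the two possibilities together make up $h(\mu)\succeq(a+1)$.
\end{proof}

\section{Multisets of blocks}\label{sec:bij}

Consider the symmetric matrix
\[
A=\begin{pmatrix}2&3\\3&6\end{pmatrix}\ \text{ if $k=2$},\qquad
A=\begin{pmatrix}1&2&3\\2&6&6\\3&6&9\end{pmatrix}\ \text{ if $k=3$}.
\]

\begin{definition}
Let $B$ and $C$ be blocks of lengths $i$ and $j$. To \textit{raise $C$ by $B$} is to replace it with the block $R_B(C)$ of length $j$ and size $|C|+A_{ij}$. This block exists because $d_j$ divides $A_{ij}$.
\end{definition}

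For a partition $T$, let $\bs(T)$ be the set of blocks $C\succeq T$.

\begin{lemma}\label{le:raise}
For every block $B$, the map $R_B$ is a bijection from $\bs(B)$ onto $\bs(B^+)$.
\end{lemma}

\begin{proof}
If $B$ is full, then $R_B$ adds $3$ to every part. If $k=3$ and $B=(a)$, then $R_B$ adds $1$ to every part. In both cases the translation preserves $\prec$, sends $B$ to $B^+$, and does not change the size of a tight partition modulo $3$. The opposite translation is therefore the required inverse.

Now let $B=(a^{k-1})$. By \eqref{eq:order}, a block of length $j$ lies in $\bs(B)$, or in $\bs(B^+)$, exactly when its size is at least the $j$th entry of the corresponding vector below.
\[
\begin{array}{c|cc}
&\bs(B)&\bs(B^+)\\\hline
k=2&(a,\ 2a+2)&(a+2,\ 2a+5)\\
k=3&(a,\ 2a,\ 3a+2)&(a+2,\ 2a+6,\ 3a+8)
\end{array}
\]
The two vectors differ by $(2,3)$ or $(2,6,6)$, which is row $k-1$ of $A$.
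\end{proof}

For a finite multiset $M$ of blocks, let $|M|$ be the sum of their sizes and let $\min M$ be the least of them, with $\min\emptyset=\emptyset$. Put $\Phi(\emptyset)=\emptyset$, and otherwise let $\Phi(M)$ be the concatenation
\begin{equation}\label{eq:Phi}
\Phi(M)=B\,\Phi\bigl(R_B(M-B)\bigr),\qquad B=\min M,
\end{equation}
where $M-B$ is $M$ with one copy of $B$ removed. In words: \emph{write down the least block, raise all the others by it, and repeat.}

\begin{example}
Above each arrow is the block written down. For type I,
\[
\{(2),(2),(3,3),(3)\}\xrightarrow{(2)}\{(4,5),(4),(5)\}\xrightarrow{(4,5)}\{(7),(8)\}\xrightarrow{(7)}\{(10)\}\xrightarrow{(10)}\emptyset
\]
gives $(2,4,5,7,10)$. The first step shows that raising can change the order of the remaining blocks. For type IV,
\begin{align*}
\{(1,1),(1,1),(1,2,2),(1)\}&\xrightarrow{(1,1)}\{(3,4,4),(3),(4,4)\}\\
&\xrightarrow{(3,4,4)}\{(6),(7,7)\}\xrightarrow{(6)}\{(8,8)\}\xrightarrow{(8,8)}\emptyset
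\end{align*}
gives $(1,1,3,4,4,6,8,8)$.
\end{example}

\begin{theorem}\label{th:bij}
The map $\Phi$ is a bijection from the finite multisets of blocks onto the admissible partitions, and $h(\Phi(M))=\min M$. If $M$ has $n_j$ blocks of length $j$ for $1\le j\le k$, then $\Phi(M)$ has length $\sum_j jn_j$ and size $|M|+Q(\mathbf n)$, where
\[
Q(\mathbf n)=\sum_{j}A_{jj}\binom{n_j}{2}+\sum_{i<j}A_{ij}n_in_j.
\]
\end{theorem}

\begin{proof}
Raising does not change lengths, so $\Phi$ preserves the total number $N$ of parts. We prove the first sentence of the theorem for each $N$ by induction, the case $N=0$ being trivial. Let $N>0$ and fix a block $B$. On the multisets $M$ with $N$ parts and $\min M=B$, the map $\Phi$ is a composition of three bijections.
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item By Lemma \ref{le:raise}, $M\mapsto R_B(M-B)$ takes them onto the multisets $M'$ with $N-\sharp(B)$ parts and $\min M'\succeq B^+$.
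\item By induction, $\Phi$ takes these onto the admissible partitions $\mu$ with $N-\sharp(B)$ parts and $h(\mu)\succeq B^+$.
\item By Lemma \ref{le:follow}, $\mu\mapsto B\mu$ takes these onto the admissible partitions with $N$ parts and head $B$.
\end{enumerate}
Letting $B$ vary completes the induction.

For the size, take any two members of $M$, of lengths $i$ and $j$. Whichever is written down first raises the other once, and this adds $A_{ij}=A_{ji}$ to the size. The sum over all pairs is $Q(\mathbf n)$.
\end{proof}

\begin{corollary}\label{co:gf}
Let $T$ be a tight partition, and let $v_j$ be the least size of a block of length $j$ in $\bs(T)$. The admissible partitions $\lambda$ with $\lambda_j\ge T_j$ for $1\le j\le k$ have generating function
\begin{equation}\label{eq:gf}
\sum_{n_1,\ldots,n_k\ge0}q^{Q(\mathbf n)}\prod_{j=1}^k\frac{q^{v_jn_j}x^{jn_j}}{(q^{d_j};q^{d_j})_{n_j}}.
\end{equation}
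\end{corollary}

\begin{proof}
By \eqref{eq:tight} and Theorem \ref{th:bij}, these partitions correspond to the finite multisets of blocks from $\bs(T)$. The blocks of length $j$ in $\bs(T)$ have sizes $v_j,v_j+d_j,v_j+2d_j,\ldots$, so the multisets of $n_j$ of them are counted, according to size, by $q^{v_jn_j}/(q^{d_j};q^{d_j})_{n_j}$.
\end{proof}

\section{The generating functions}\label{sec:gf}

We write $G_{\mathrm X,\ast}(x,q)$ for the generating function of the partitions of type $\mathrm X$ that satisfy the initial condition $\ast$. The labels are those of \cite{CL}. Each condition has the form $\lambda_j\ge T_j$ $(1\le j\le k)$ for the tight partition $T$ shown.
\[
\begin{array}{c|l|cc}
\ast&\text{initial condition}&T\ (k=2)&T\ (k=3)\\\hline
1&\text{none}&(1,1)&(1,1,1)\\
2&\text{all parts $\ge2$}&(2,2)&(2,2,2)\\
3&\text{all parts $\ge3$}&(3,3)&(3,3,3)\\
a&\text{at most one $1$}&(1,2)&(1,2,2)\\
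b&\text{all parts $\ge2$, at most one $2$}&(2,3)&(2,3,3)
\end{array}
\]
The next two theorems are together Theorems 5.1--5.4 of \cite{CL}.

\subsection{Partition sets of types I and II}

\begin{theorem}\label{th:double}
Let
\[
S(\alpha,\beta)=\sum_{n_1,n_2\ge0}\frac{q^{n_1^2+3n_2^2+3n_1n_2+\alpha n_1+\beta n_2}x^{n_1+2n_2}}{(q;q)_{n_1}(q^3;q^3)_{n_2}}.
\]
Then
\begin{align*}
G_{\mathrm I,1}&=S(0,0),&G_{\mathrm I,2}&=S(1,3),&G_{\mathrm I,3}&=S(2,3),\\
G_{\mathrm{II},1}&=S(0,-1),&G_{\mathrm{II},2}&=S(1,2),&G_{\mathrm{II},a}&=S(0,2).
\end{align*}
\end{theorem}

\begin{proof}
For $k=2$, the series \eqref{eq:gf} is $S(v_1-1,v_2-3)$. The full blocks are $(1,2),(3,3),\ldots$ for type I and $(1,1),(2,3),\ldots$ for type II. So the vectors $(v_1,v_2)$, arranged as in the statement, are
\[
\begin{array}{ccc}
(1,3),&(2,6),&(3,6),\\
(1,2),&(2,5),&(1,5).
\end{array}
\]
Now apply Corollary \ref{co:gf}.
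\end{proof}

\begin{remark}
The formulas for $G_{\mathrm I,1}$, $G_{\mathrm I,2}$, $G_{\mathrm I,3}$ and $G_{\mathrm{II},2}$ belong to $I_1$--$I_4$ and were first proved by Kur\c{s}ung\"oz \cite{Kur}.
\end{remark}

\subsection{Partition sets of types III and IV}

\begin{theorem}\label{th:triple}
Let $U(\alpha,\beta,\gamma)$ denote the series
\[
\sum_{n_1,n_2,n_3\ge0}\frac{q^{\frac{n_1^2}{2}+3n_2^2+\frac{9n_3^2}{2}+2n_1n_2+6n_2n_3+3n_3n_1+\alpha n_1+\beta n_2+\gamma n_3}x^{n_1+2n_2+3n_3}}{(q;q)_{n_1}(q^2;q^2)_{n_2}(q^3;q^3)_{n_3}}.
\]
Then
\begin{align*}
G_{\mathrm{III},1}&=U(\tfrac12,-1,-\tfrac12),&G_{\mathrm{III},2}&=U(\tfrac32,1,\tfrac52),&G_{\mathrm{III},a}&=U(\tfrac12,1,\tfrac52),\\
G_{\mathrm{IV},1}&=U(\tfrac12,-1,\tfrac12),&G_{\mathrm{IV},a}&=U(\tfrac12,1,\tfrac12),&G_{\mathrm{IV},b}&=U(\tfrac32,3,\tfrac72).
\end{align*}
\end{theorem}

\begin{proof}
For $k=3$, the series \eqref{eq:gf} is $U(v_1-\frac12,v_2-3,v_3-\frac92)$. The full blocks are $(1,1,2),(2,2,3),\ldots$ for type III and $(1,2,2),(2,3,3),\ldots$ for type IV. So the vectors $(v_1,v_2,v_3)$, arranged as in the statement, are
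\[
\begin{array}{ccc}
(1,2,4),&(2,4,7),&(1,4,7),\\
(1,2,5),&(1,4,5),&(2,6,8).
\end{array}
\]
Again apply Corollary \ref{co:gf}.
\end{proof}

\begin{remark}
The formulas for $G_{\mathrm{III},a}$ and $G_{\mathrm{IV},b}$ belong to $I_5$ and $I_6$ and are due to Kanade and Russell \cite{KR2019}.
\end{remark}

\section{Closing remarks}\label{sec:closing}

The inverse of $\Phi$ is explicit. Cut an admissible partition into blocks by removing heads one after another. Then lower the size of each block of length $j$ by $A_{ij}$ for every block of length $i$ that precedes it. In particular, each single term of \eqref{eq:gf} counts those partitions in Corollary \ref{co:gf} that are cut into $n_j$ blocks of length $j$ for every $j$.

The value of $r$ entered Sections \ref{sec:blocks} and \ref{sec:bij} only in Case 3 of Lemma \ref{le:follow}. Theorem \ref{th:bij} and Corollary \ref{co:gf} therefore hold for $(k,r)=(2,1)$ as well. Theorem \ref{th:bij} fails for the last pair $(3,0)$, which does not occur in \cite{CL}: there $\Phi$ sends $\{(1),(2,2,2)\}$ to $(1,3,3,3)$, which violates (i).

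Finally, the bijection concerns the sum sides only. It does not evaluate them at $x=1$, either as the infinite products of \cite{BJM,Miz,Xia} or as the ${}_2\phi_1$ expressions in the closing section of \cite{CL}.

\begin{thebibliography}{99}

\bibitem{And}
G. E. Andrews, \textit{The theory of partitions}, Encyclopedia of Mathematics and its Applications, Vol. 2, Addison-Wesley, Reading, MA, 1976.

\bibitem{BJM}
K. Bringmann, C. Jennings-Shaffer, and K. Mahlburg, Proofs and reductions of various conjectured partition identities of Kanade and Russell, \textit{J. Reine Angew. Math.} \textbf{766} (2020), 109--135; arXiv:1809.06089.

\bibitem{Che}
S. Chern, Linked partition ideals, directed graphs and $q$-multi-summations, \textit{Electron. J. Combin.} \textbf{27} (2020), Paper No. 3.33; arXiv:1907.06363.

\bibitem{CL}
S. Chern and Z. Li, Linked partition ideals and Kanade--Russell conjectures, \textit{Discrete Math.} \textbf{343} (2020), 111876; arXiv:1809.08655.

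\bibitem{KR2015}
S. Kanade and M. C. Russell, \texttt{IdentityFinder} and some new identities of Rogers--Ramanujan type, \textit{Exp. Math.} \textbf{24} (2015), 419--423.

\bibitem{KR2019}
S. Kanade and M. C. Russell, Staircases to analytic sum-sides for many new integer partition identities of Rogers--Ramanujan type, \textit{Electron. J. Combin.} \textbf{26} (2019), Paper No. 1.6; arXiv:1803.02515.

\bibitem{Kur}
K. Kur\c{s}ung\"oz, Andrews--Gordon type series for Kanade--Russell conjectures, \textit{Ann. Comb.} \textbf{23} (2019), 835--888; arXiv:1808.01432.

\bibitem{Miz}
Y. Mizuno, The three Kanade--Russell identities modulo nine, preprint (2026), arXiv:2609.09653.

\bibitem{UZ}
A. Uncu and W. Zudilin, Reflecting (on) the modulo 9 Kanade--Russell (conjectural) identities, arXiv:2106.02959.

\bibitem{War}
S. O. Warnaar, The Andrews--Gordon identities and $q$-multinomial coefficients, \textit{Comm. Math. Phys.} \textbf{184} (1997), 203--232.

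\bibitem{Xia}
E. X. W. Xia, The modulo 9 Kanade--Russell identities and their Nahm-sum duals, preprint (2026), arXiv:2609.08816.

\end{thebibliography}

\end{document}
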